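\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{An Elementary Classification of the Gibbs Scaling Limits\\ on Distance-Regular Graphs with Classical Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Koohestani, Obata, and Tanaka that classifies the scaling limits in the quantum central limit theorem for Gibbs states on distance-regular graphs with classical parameters and base different from one. The proof uses only the formulas for the intersection numbers, and needs no finiteness or classification theorem for distance-regular graphs. It also shows that the base eventually takes at most two values, instead of three, and this bound is attained.
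\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 46L53; 60F05; 05E30

\section{Introduction}\label{sec:intro}

In \emph{quantum probability}, the adjacency matrix of a graph is a random variable, and one asks for its limit law as the graph grows. For \emph{distance-regular graphs} \cite{BCN,DKT}, Hora proved central limit theorems first in the vacuum state \cite{Hora98} and then in the \emph{Gibbs state} \cite{Hora00}. The \emph{quantum decomposition}, which goes back to Hashimoto \cite{Hashimoto}, reduces such theorems to the convergence of three sequences built from the intersection numbers. The outcome is the quantum central limit theorem (QCLT) in the book of Hora and Obata \cite{HO}.

Koohestani, Obata, and Tanaka \cite[Theorem~3.5]{KOT} determined when these sequences converge for graphs with \emph{classical parameters} $(d,q,\alpha,\beta)$, where $q\ne1$ and $d\to\infty$. Theirs is the only earlier proof that we know of, and it draws on substantial results about distance-regular graphs. To show that the valency $k$ diverges, it uses the Bannai--Ito conjecture, proved by Bang, Dubickas, Koolen, and Moulton \cite{BDKM}. To treat a non-convergent base $q$, it uses a theorem of Pan and Weng on triangle-free graphs \cite{PW} and Weng's classification of the graphs of negative type \cite{Weng}.

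The purpose of this paper is to prove the whole theorem, restated as Theorem~\ref{main}, without any of these results. Three observations replace them.
\begin{itemize}\itemsep=0pt
\item The integrality of $c_2$ gives $k\geqslant 2^{d-2}$.
\item The base is a root of a cubic determined by $c_2$ and $c_3$, and at most one negative base is a root. Hence a non-convergent base keeps returning to a positive value.
\item The limit $\sigma$ of $a_1/\sqrt{k}$ satisfies $\sigma^2\geqslant4\alpha$. A non-convergent base forces $\sigma=0$, so $\alpha=0$ at that positive value.
\end{itemize}
These observations also remove the separate proof that $q$ is bounded and the asymptotic analysis of $c_{i+1}/c_i$ in \cite[Claims~3.3 and~3.4]{KOT}. They show, moreover, that the configuration for which \cite{PW,Weng} were needed never occurs.

Several steps are taken from \cite{KOT}: the reduction in Lemma~\ref{reduction}, the comparison of $a_i$ with $a_1$, and the description of the accumulation points of $\beta/\sqrt{k}$ by a quadratic equation. The identity for $c_3$ in \eqref{c2c3} also appears there, where it is used to compute $c_2$ in one subcase. We prove all of these steps in full.

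Section~\ref{sec:QCLT} fixes the notation and rewrites the hypothesis of the QCLT. Section~\ref{sec:classical} contains the theorem and its proof. Section~\ref{sec:examples} gives two examples showing that the statement is sharp.

\section{Distance-regular graphs and the quantum central limit theorem}\label{sec:QCLT}

Let $\Gamma$ be a finite connected simple graph with vertex set $X$, distance $\partial$, diameter $d$, and adjacency matrix $A$. For vertices $x,y$ with $\partial(x,y)=i$, let $c_i$, $a_i$, $b_i$ count the neighbors of $y$ at distance $i-1$, $i$, $i+1$ from $x$, respectively. The graph is \emph{distance-regular} if these counts depend only on $i$, which we assume from now on. Then $\Gamma$ is regular of valency $k=b_0$, and
\[
a_0=c_0=0,\qquad c_1=1,\qquad a_i+b_i+c_i=k.
\]
For $1\leqslant i\leqslant d$, the integers $b_{i-1}$ and $c_i$ are positive. Each vertex has $k_i=b_0\cdots b_{i-1}/(c_1\cdots c_i)$ vertices at distance $i$ from it.

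Fix $o\in X$. For $t\in\mathbb{R}$ and a matrix $B$ indexed by $X$, put
\[
\varphi_t(B)=\sum_{x\in X}t^{\partial(x,o)}B_{x,o},\qquad 0^0:=1.
\]
Let $\pi(\Gamma)$ be the set of $t$ for which $(t^{\partial(x,y)})_{x,y\in X}$ is positive semidefinite. For such $t$, the functional $\varphi_t$ is a state on the algebra generated by $A$, the \emph{Gibbs state}. Counting walks of length one and two gives $\varphi_t(A)=tk$ and $\varphi_t(A^2)=k(1+ta_1+t^2b_1)$. So the variance of $A$ is
\begin{equation}\label{variance}
\Sigma_t^2(A)=kv,\qquad\text{where}\quad v=(1-t)(1+t+ta_1).
\end{equation}

Throughout, $(\Gamma_\lambda)_{\lambda\in\Lambda}$ is a net of distance-regular graphs with $d\to\infty$, and each graph comes with a scalar $t\in\pi(\Gamma_\lambda)$ such that $\Sigma_t^2(A)>0$. All parameters are functions of $\lambda$, which we suppress. A property holds \emph{frequently} if it holds on a cofinal subset of $\Lambda$; such a subset defines a subnet. For each fixed $i$, the following scalars are eventually defined:
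\[
\overline{\omega}_i=\frac{c_ib_{i-1}}{\Sigma_t^2(A)},\qquad
\overline{\alpha}_i=\frac{a_{i-1}-tk}{\Sigma_t(A)}\qquad(i\geqslant1),\qquad
\overline{\gamma}_i=t^i\sqrt{k_i}\qquad(i\geqslant0).
\]

\begin{Assumption}\label{DR}
For every $i$, the scalars $\overline{\omega}_i$, $\overline{\alpha}_i$, $\overline{\gamma}_i$ have finite limits $\omega_i$, $\alpha_i$, $\gamma_i$, and $\omega_i>0$.
\end{Assumption}

This is the hypothesis of the QCLT, which we recall for context only. Write $A=A^++A^-+A^\circ$, where the three summands raise, lower, and preserve the distance from $o$. Put $\tilde A^\pm=A^\pm/\Sigma_t(A)$ and $\tilde A^\circ=(A^\circ-tkI)/\Sigma_t(A)$. On a space with orthonormal basis $\Psi_0,\Psi_1,\dots$, define
\[
B^+\Psi_i=\sqrt{\omega_{i+1}}\,\Psi_{i+1},\qquad B^-\Psi_i=\sqrt{\omega_i}\,\Psi_{i-1},\qquad B^\circ\Psi_i=\alpha_{i+1}\Psi_i,
\]
where $B^-\Psi_0=0$.

\begin{Theorem}[{\cite[Theorem~3.29]{HO}}]
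Under Assumption~\ref{DR}, for all $m\geqslant1$ and $\epsilon_1,\dots,\epsilon_m\in\{+,-,\circ\}$,
\[
\varphi_t\big(\tilde A^{\epsilon_m}\cdots\tilde A^{\epsilon_1}\big)\to\sum_{i\geqslant0}\gamma_i\langle\Psi_i,B^{\epsilon_m}\cdots B^{\epsilon_1}\Psi_0\rangle.
\]
\end{Theorem}

When the valency diverges, the hypothesis takes a simpler form. Conditions of this kind are due to Hora and Obata \cite[Chapter~7]{HO}, and their necessity to \cite[Claim~2.10 and Remark~2.13]{KOT}.

\begin{Lemma}\label{reduction}
Suppose that $k\to\infty$. Then Assumption~\ref{DR} is equivalent to the following three conditions taken together:
\begin{enumerate}\itemsep=0pt
\item[(a)] each $c_i$ is eventually constant;
\item[(b)] each $a_i/\sqrt{k}$ has a finite limit $\sigma_i$;
\item[(c)] $t\sqrt{k}$ has a finite limit $\gamma$, and $\gamma\sigma_1>-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By definition,
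\begin{equation}\label{rewrite}
\overline{\omega}_i=\frac{c_i}{v}\cdot\frac{b_{i-1}}{k},\qquad
\overline{\alpha}_i=\frac{a_{i-1}/\sqrt{k}-t\sqrt{k}}{\sqrt{v}},\qquad
\overline{\gamma}_i=\big(t\sqrt{k}\big)^i\prod_{j=1}^i\sqrt{\frac{b_{j-1}}{kc_j}}.
\end{equation}
If (a)--(c) hold, then $t\to0$ and $ta_1\to\gamma\sigma_1$, so $v\to1+\gamma\sigma_1>0$. Also $b_i/k=1-(a_i+c_i)/k\to1$. Assumption~\ref{DR} now follows from \eqref{rewrite}.

Conversely, let Assumption~\ref{DR} hold. Then $v=1/\overline{\omega}_1$ has a positive limit and $t\sqrt{k}=\overline{\gamma}_1$ converges, so the formula for $\overline{\alpha}_{i+1}$ gives (b). As before $v\to1+\gamma\sigma_1$, which gives (c). We prove (a) by induction, starting from $c_1=1$. If $c_i$ is eventually constant, then $b_i/k\to1$. Hence the integer $c_{i+1}=\overline{\omega}_{i+1}vk/b_i$ converges, and so is eventually constant.
\end{proof}

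\section{Distance-regular graphs with classical parameters}\label{sec:classical}

Write $[i]=1+q+\dots+q^{i-1}$, with $[0]=0$. The graph $\Gamma$ has \emph{classical parameters} $(d,q,\alpha,\beta)$ \cite[Section~6.1]{BCN} if
\begin{equation}\label{classical}
b_i=([d]-[i])(\beta-\alpha[i]),\qquad c_i=[i](1+\alpha[i-1])
\end{equation}
for all $i\leqslant d$ (with $c_0=0$). As in \cite{KOT}, we consider parameters satisfying
\begin{equation}\label{range}
d\geqslant3,\qquad q\in\{\pm2,\pm3,\dots\}.
\end{equation}
The cases $i=2,3$ of \eqref{classical} read
\begin{equation}\label{c2c3}
c_2=(q+1)(\alpha+1),\qquad c_3=(q^2+q+1)(c_2-q).
\end{equation}
Since $k=[d]\beta$, we have $\beta\ne0$ and may put
\[
u=\frac{\beta}{\sqrt{k}},\qquad s=u+\frac{\alpha}{u}=\frac{\beta+\alpha[d]}{\sqrt{k}}.
\]
Substituting \eqref{classical} into $a_i=k-b_i-c_i$ gives, for $1\leqslant i\leqslant d$,
\begin{equation}\label{ai}
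\frac{a_i}{\sqrt{k}}=[i]\,s-\frac{[i](1+\alpha[i]+\alpha[i-1])}{\sqrt{k}}.
\end{equation}
Note that the last numerator depends only on $i$, $q$, and $\alpha$.

The second assertion of the next lemma is known; see, e.g., \cite[Lemma~5]{LK}.

\begin{Lemma}\label{bounds}
If $\Gamma$ has classical parameters satisfying \eqref{range}, then $k\geqslant2^{d-2}$. If moreover $q>0$, then $\alpha\geqslant0$.
\end{Lemma}

\begin{proof}
The number $(q+1)\alpha=c_2-q-1$ is an integer. Hence so is $(q+1)c_d/[d]=q+1+(q+1)\alpha[d-1]$, and it is non-zero. Therefore
\[
k\geqslant c_d\geqslant\left|\frac{[d]}{q+1}\right|\geqslant\frac{|q|^d-1}{q^2-1}\geqslant|q|^{d-2}\geqslant2^{d-2}.
\]
Next, $c_3>0$ and \eqref{c2c3} give $c_2-q\geqslant1$, that is, $(q+1)\alpha\geqslant0$.
\end{proof}

\begin{Assumption}\label{CP}
Assumption~\ref{DR} holds, and every $\Gamma_\lambda$ has classical parameters $(d,q,\alpha,\beta)$ satisfying \eqref{range}. If a graph has more than one set of such parameters, any one of them may be chosen.
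\end{Assumption}

Under this assumption $k\to\infty$ by Lemma~\ref{bounds}, so conditions (a)--(c) of Lemma~\ref{reduction} hold. We keep the notation $\gamma$, $\sigma_i$, and write $\sigma=\sigma_1$. All the $\sigma_i$ are non-negative, because the $a_i$ are. Let $C_2$, $C_3$ be the eventual values of $c_2$, $c_3$, and let $Q$ be the set of values that $q$ takes frequently. For $p\in Q$, put
\[
\alpha(p)=\frac{C_2}{p+1}-1.
\]

\begin{Claim}\label{cubic}
Under Assumption~\ref{CP}, the set $Q$ has at most three elements, of which at most one is negative. Eventually $q\in Q$ and $\alpha=\alpha(q)$.
\end{Claim}

\begin{proof}
Let $f(\xi)=(\xi^2+\xi+1)(C_2-\xi)$. By \eqref{c2c3}, eventually $f(q)=C_3$ and $\alpha=C_2/(q+1)-1$. The cubic $f-C_3$ has at most three roots, and $q$ eventually avoids each root outside $Q$. On $(-\infty,-1]$ both factors of $f$ are positive and strictly decreasing, so at most one root lies there.
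\end{proof}

\begin{Claim}\label{quadratic}
Under Assumption~\ref{CP}, we have $s\to\sigma$, and every $p\in Q$ satisfies
\begin{equation}\label{key}
(p+1)\sigma=\sigma_2,\qquad 4\alpha(p)\leqslant\sigma^2.
\end{equation}
\end{Claim}

\begin{proof}
By Claim~\ref{cubic}, the last term of \eqref{ai} tends to $0$. Taking $i=1,2$, we get $s\to\sigma$ and $(q+1)s\to\sigma_2$. We also have $s^2-4\alpha=(u-\alpha/u)^2\geqslant0$. Now pass to the limit along the subnet on which $q=p$.
\end{proof}

The following is \cite[Theorem~3.5]{KOT}, with ``three values'' improved to ``two values''.

\begin{Theorem}\label{main}
Under Assumption~\ref{CP}, the base $q$ eventually takes at most two values. If $q$ is eventually constant, then $\alpha$ is eventually constant too, and one of the following holds.
\begin{enumerate}\itemsep=0pt
\item[(i)] We have $\alpha\ne0$, and there are real numbers $\gamma$ and $\rho>0$ with $\gamma(\rho+\alpha/\rho)>-1$ such that $t\sqrt{k}\to\gamma$, while $\beta/\sqrt{k}$ is eventually bounded and has no accumulation point outside $\{\rho,\alpha/\rho\}$. If $q<0$, then $\rho=\sqrt{-\alpha}$.
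\item[(ii)] We have $\alpha=0$, and there are real numbers $\gamma$ and $\rho\geqslant0$ with $\gamma\rho>-1$ such that $t\sqrt{k}\to\gamma$ and $\beta/\sqrt{k}\to\rho$.
\end{enumerate}
If $q$ does not converge, then on some subnet $q$ is constant and (ii) holds with $\rho=0$.

Conversely, consider a net of distance-regular graphs with classical parameters satisfying \eqref{range} and $d\to\infty$, together with scalars $t\in\pi(\Gamma)$ such that $\Sigma_t^2(A)>0$. If $q$ and $\alpha$ are eventually constant and (i) or (ii) holds, then the net satisfies Assumption~\ref{DR}, and hence Assumption~\ref{CP}.
\end{Theorem}

\begin{proof}
Let Assumption~\ref{CP} hold. We already know that $t\sqrt{k}\to\gamma$, $s\to\sigma\geqslant0$, and $\gamma\sigma>-1$.

Suppose first that $q$ is eventually constant. By Claim~\ref{cubic}, so is $\alpha$. If $\alpha=0$, then $u=s\to\sigma$, and (ii) holds with $\rho=\sigma$. Let $\alpha\ne0$. From $u^2-su+\alpha=0$ we get $u=\big(s\pm\sqrt{s^2-4\alpha}\big)/2$. Hence $u$ is eventually bounded, and its accumulation points are among the two real numbers $\big(\sigma\pm\sqrt{\sigma^2-4\alpha}\big)/2$. Their sum is $\sigma\geqslant0$ and their product is $\alpha\ne0$. So the larger one, $\rho$, is positive, the other is $\alpha/\rho$, and $\rho+\alpha/\rho=\sigma$. If $q<0$, then $(q+1)\sigma=\sigma_2\geqslant0$ forces $\sigma=0$, and thus $\rho=\sqrt{-\alpha}$. This proves (i).

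Suppose next that $q$ is not eventually constant, or equivalently, that it does not converge. By Claim~\ref{cubic}, $Q$ has at least two elements, and at least one of them is positive. The equation in \eqref{key} holds for two different values of $p$, so $\sigma=0$. For every positive $p\in Q$, Lemma~\ref{bounds} and \eqref{key} now give
\[
0\leqslant4\alpha(p)\leqslant\sigma^2=0.
\]
Thus $\alpha(p)=0$, which means that $p=C_2-1$. So $Q$ has just one positive element $p$, and $|Q|=2$. On the subnet where $q=p$, we eventually have $\alpha=0$, and $u=s\to0$. This is (ii) with $\rho=0$.

For the converse, put $\sigma=\rho+\alpha/\rho$ in case (i) and $\sigma=\rho$ in case (ii). In case (ii), $s=u\to\sigma$. In case (i), $u$ eventually lies in any given neighborhood of $\{\rho,\alpha/\rho\}$. The function $\xi\mapsto\xi+\alpha/\xi$ is continuous and equal to $\sigma$ at both of these non-zero points, so again $s\to\sigma$. By Lemma~\ref{bounds}, $k\to\infty$. Each $c_i$ is eventually constant by \eqref{classical}, and $a_i/\sqrt{k}\to[i]\sigma$ by \eqref{ai}. Since $t\sqrt{k}\to\gamma$ and $\gamma\sigma>-1$, Lemma~\ref{reduction} gives Assumption~\ref{DR}.
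\end{proof}

When $q$ is eventually constant, \eqref{rewrite} and \eqref{ai} also give the limits found in \cite{KOT}:
\[
\omega_i=\frac{c_i}{1+\gamma\sigma},\qquad
\alpha_i=\frac{[i-1]\sigma-\gamma}{\sqrt{1+\gamma\sigma}},\qquad
\gamma_i=\frac{\gamma^i}{\sqrt{c_1\cdots c_i}},
\]
where the $c_i$ stand for their eventual values. When $q$ does not converge, the same formulas hold with $\sigma=0$.

\begin{Remark}\label{shape}
In the non-convergent case, the positive element $p$ of $Q$ satisfies $C_2=p+1$ and $C_3=p^2+p+1$. The cubic in the proof of Claim~\ref{cubic} then factors as
\[
f(\xi)-C_3=-(\xi-p)(\xi^2-p).
\]
Hence $Q=\{-\ell,\ell^2\}$ for an integer $\ell\geqslant2$, with $\alpha(\ell^2)=0$ and $\alpha(-\ell)=\ell(\ell+1)/(1-\ell)$. In \cite[Claim~3.4]{KOT}, the results of \cite{PW,Weng} are applied when both $\ell$ and $-\ell$ are accumulation points of $q$. We see that this does not happen.
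\end{Remark}

\section{Examples}\label{sec:examples}

Both families below are treated in \cite[Section~5]{KOT}, together with their limit distributions. We take $t=0$, which lies in $\pi(\Gamma)$ and gives $\Sigma_t^2(A)=k$ and $\gamma=0$.

\subsection{Hermitian dual polar graphs}

Fix a prime power $\ell$. The graph ${}^2\!A_{2d-1}(\ell)$ has the two sets of classical parameters
\[
(d,\ell^2,0,\ell),\qquad\left(d,-\ell,\frac{\ell(\ell+1)}{1-\ell},\frac{\ell(1+(-\ell)^d)}{1-\ell}\right);
\]
see \cite[Corollary~6.2.2 and Section~9.4]{BCN}. For the first set $\beta/\sqrt{k}\to0$, so Assumption~\ref{DR} holds by Theorem~\ref{main}. That assumption does not involve the choice of parameters. Choosing the first set for even $d$ and the second for odd $d$, we obtain a sequence satisfying Assumption~\ref{CP} with $Q=\{-\ell,\ell^2\}$. So the bound of two values cannot be lowered.

\subsection{Half dual polar graphs}

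Fix a prime power $r$. The graph $D_{n,n}(r)$ has classical parameters
\[
d=\lfloor n/2\rfloor,\qquad q=r^2,\qquad\alpha=r(r+1),\qquad\beta=\frac{r(r^m-1)}{r-1},
\]
where $m=2\lceil n/2\rceil-1$; see \cite[Section~9.4]{BCN}. Here $u>0$ and
\[
u^2=\frac{\beta}{[d]}=r(r+1)\,\frac{r^m-1}{r^{2d}-1}.
\]
Thus $u$ tends to $\rho=r\sqrt{r+1}$ along odd $n$, and to $\alpha/\rho=\sqrt{r+1}$ along even $n$. By Theorem~\ref{main} the whole sequence satisfies Assumption~\ref{CP}, so both accumulation points allowed in (i) can occur. For even $r$, the same applies to the graphs $\widetilde D_{n,n}(r)$ recently constructed by Qiao, Xia, Ge, and Koolen \cite{QXGK}, which have the same intersection numbers as $D_{n,n}(r)$.

\end{document}
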